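# Exact Laplace representations of the Weyl–Titchmarsh function and sharp bounds on the $A$-amplitude

Claude

*Autonomous unpublished manuscript*

## Abstract

The Weyl–Titchmarsh function of $H=-\frac{d^2}{dx^2}+q$ on a half-line is, up to exponentially small errors, a truncated Laplace transform of Simon's $A$-amplitude. We determine when the truncation and the error can be removed. The formula $m(-\kappa^2)=-\kappa-\int_0^\infty A(\alpha)e^{-2\alpha\kappa}\,d\alpha$ holds with an absolutely convergent integral in some half-plane if and only if $H$ is bounded below and $\int_0^x|q|$ grows at most exponentially. We bound the abscissa of absolute convergence from both sides with optimal constants, and we find it exactly when $q$ grows subexponentially. We also replace the exponential factor in the Gesztesy–Simon estimate of $A-q$ by one governed by the ground state energy. For $q\ge0$ this factor disappears.

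## 1. Introduction

We study self-adjoint operators

$$H=-\frac{d^2}{dx^2}+q \tag{1.1}$$

in $L^2((0,b))$, $0<b\le\infty$, with a Dirichlet condition at $0$. The potential is real, and $Q(x)=\int_0^x|q(y)|\,dy$ is finite for every finite $x\le b$. A self-adjoint boundary condition is fixed at $b$ when one is needed. If $\psi$ is the Weyl solution of $-\psi''+q\psi=z\psi$, we put $m(z,y)=\psi'(y)/\psi(y)$ and $m(z)=m(z,0)$. The spectral measure $\rho$ is defined by

$$m(z)=c+\int\Big[\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big]d\rho(\lambda). \tag{1.2}$$

Extending work of Simon [14], Gesztesy and Simon [5, Theorems 1.1 and 1.3] proved that there is a locally integrable function $A$ on $[0,b)$ such that, for $a<b$ and $\varepsilon>0$,

$$m(-\kappa^2)=-\kappa-\int_0^aA(\alpha)e^{-2\alpha\kappa}\,d\alpha+O(e^{-(2a-\varepsilon)\operatorname{Re}\kappa}) \tag{1.3}$$

as $\kappa\to\infty$ along rays in $-\frac\pi2<\arg\kappa<0$. The restriction of $A$ to $(0,a)$ depends only on that of $q$. Moreover, $A-q$ is continuous and

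$$|(A-q)(\alpha)|\le Q(\alpha)^2e^{\alpha Q(\alpha)}. \tag{1.4}$$

For $b=\infty$, the natural question is when (1.3) can be replaced by the identity

$$m(-\kappa^2)=-\kappa-\int_0^\infty A(\alpha)e^{-2\alpha\kappa}\,d\alpha. \tag{1.5}$$

This was proved for $q\in L^1$ in [14] and for $q\in L^\infty$ in [5]. Avdonin, Mikhaylov and Rybkin [1], answering a question in [5, §10], proved it when $\sup_x\int_x^{x+1}|q|<\infty$, in a half-plane determined by that supremum. The recent paper [9] treats the Weyl solution for the same class, which is the largest one we have found in the literature. Ramm and Simon [11] describe the asymptotics of $A$ for short-range potentials, and Remling [12] characterizes the $A$-amplitudes on finite intervals.

To state our answer, we introduce three numbers in $[0,\infty]$:

$$\sigma_A=\inf\Big\{\sigma>0\ \Big|\ \int_0^\infty|A|e^{-2\sigma\alpha}d\alpha<\infty\Big\},\qquad \sigma_q=\inf\Big\{\sigma>0\ \Big|\ \int_0^\infty|q|e^{-2\sigma x}dx<\infty\Big\},$$

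$$\kappa_*=\inf\{\sigma>0\mid H\ge-\sigma^2\}.$$

Thus $\sigma_q$ is the positive part of $\limsup_{x\to\infty}(2x)^{-1}\log Q(x)$, and similarly for $\sigma_A$.

THEOREM 1.1. *Let $b=\infty$. For every $q$ and every boundary condition at infinity,*

$$\max\{\kappa_*,\tfrac12\sigma_q\}\le\sigma_A\le\max\{\kappa_*,\tfrac32\sigma_q\}, \tag{1.6}$$

*and (1.5) holds for $\operatorname{Re}\kappa>\sigma_A$.*

COROLLARY 1.2. *The representation (1.5) holds with an absolutely convergent integral in some right half-plane if and only if $H$ is bounded below and $Q(x)\le Ce^{Cx}$ for some $C$. If $\sigma_q\le\frac23\kappa_*$, in particular if $Q$ grows subexponentially, then $\sigma_A=\kappa_*$.*

*Remarks.* 1. The potentials of [1] are semibounded and have $\sigma_q=0$. So the corollary gives the optimal half-plane for them.

2. For nonnegative potentials of polynomial growth, such as the harmonic oscillator, (1.5) holds for all $\operatorname{Re}\kappa>0$. For $q(x)=e^{x^2}$ the integral converges absolutely for no $\kappa$, although $H\ge0$.

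Neither constant in (1.6) can be improved.

THEOREM 1.3. *There are potentials with $H\ge0$ and $(\sigma_q,\sigma_A)=(2,1)$, and potentials with $H\ge0$ and $(\sigma_q,\sigma_A)=(1,\frac32)$.*

Our last result sharpens (1.4). We read $\sinh(2\alpha s)/s$ as $2\alpha$ when $s=0$.

THEOREM 1.4. *Let $0<\alpha<b\le\infty$ and $Q=Q(\alpha)$. Let $E\ge0$ be the least number such that the Dirichlet operator on $(0,\alpha)$ is at least $-E$. With a universal constant $C$,*

$$|(A-q)(\alpha)|\le CQ^2\Big[1+Q\,\frac{\sinh(2\alpha\sqrt E)}{\sqrt E}\Big]. \tag{1.7}$$

*If $q\ge0$ on $(0,\alpha)$, then*

$$|(A-q)(\alpha)|\le CQ^2. \tag{1.8}$$

*If $b=\infty$ and $\kappa_*<\infty$, there is a constant $C_q$ such that, for $\alpha\ge1$,*

$$|(A-q)(\alpha)|\le CQ^2+C_q\,\frac{\sinh(2\alpha\kappa_*)}{\kappa_*}. \tag{1.9}$$

*Remarks.* 1. One always has $E\le Q^2/4$, so (1.7) contains (1.4) up to a constant. We do not determine the best $C$.

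2. Both terms in (1.9) are needed. If $q\ge0$ is supported in $(\alpha/2,\alpha)$, the expansion in [14, §2] gives $(A-q)(\alpha)=-Q^2+O(\alpha Q^3)$ for $\alpha Q\le1$. The integrable Bargmann potential in [5, (11.2)] has $A(\alpha)=-2c_1\sinh(2\alpha\kappa_*)/\kappa_*$.

The Born expansion controls frequencies larger than $Q$. At lower frequencies we use self-adjointness instead. Section 2 treats the high frequencies, Section 3 proves Theorem 1.4, and Section 4 proves the upper bound in (1.6). The lower bound is an estimate for the inverse problem and occupies Section 5. The examples are in Sections 6 and 7.

Several of our tools are standard. The finite-interval expansion is that of [5, §4]. The passage to a Dirac system is the Miura factorization [6], and (5.7) is the Szegő sum rule for Krein systems [3]. Its weighted form is in the spirit of [7], and the identity in the proof of Lemma 5.4 is modeled on the trace formula of Deift and Trubowitz [2]. The device of isolating one Born term by varying coupling constants, used in Section 7, also appears in [4].

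## 2. The Born expansion on a finite interval

Write $\hat g(\kappa)=\int_0^\infty e^{-2\alpha\kappa}g(\alpha)\,d\alpha$, and likewise for measures. A function $F$ that is analytic and polynomially bounded in a right half-plane is the transform of a unique distribution $\check F$ supported in $[0,\infty)$. Let $\|g\|_x$ be the total variation of $g$ on $[0,x)$, and abbreviate $\|\check F\|_x$ to $\|F\|_x$. Then $\|FG\|_x\le\|F\|_x\|G\|_x$. If the half-plane is $\operatorname{Re}\kappa>\sigma\ge0$ and $F$ is continuous up to its boundary, Plancherel's theorem gives

$$\|F\|_x\le\sqrt x\,e^{2\sigma x}\Big(\int|F(\sigma+ik)|^2dk\Big)^{1/2}. \tag{2.1}$$

We regard $m$-functions as functions of $\kappa$ through $z=-\kappa^2$, and we put $A=0$ on $(-\infty,0)$.

Fix $0<x<b$ and let $Q=Q(x)$. Let $H_D$, $m_D$, $\rho_D$ and $G$ be the operator, $m$-function, spectral measure and Green's function of the Dirichlet problem on $(0,x)$.

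LEMMA 2.1. *The inverse transform of $-\kappa-m_D$ equals $A$ on $(-\infty,x)$. If $b=\infty$ and $\kappa_*<\infty$, that of $-\kappa-m$ equals $A$ on $\mathbb R$.*

*Proof.* By (1.2), the $m$-function of a semibounded problem is polynomially bounded in a right half-plane. Let $F=m+\kappa+\widehat{A\chi_{(0,a)}}$ and $a'<a$. The function $e^{2a'\kappa}F$ is of exponential type, is polynomially bounded on the boundary line, and is bounded on a ray by (1.3). The Phragmén–Lindelöf principle, applied on each side of the ray, shows that it is polynomially bounded. Hence $\check F=0$ on $(-\infty,a')$. The same argument applies to $m_D$ with $a<x$. □

For the free problem on $(0,x)$, the normalized Weyl solution and the Green's function are

$$\psi_0(y)=\frac{e^{-\kappa y}-e^{-\kappa(2x-y)}}{1-e^{-2\kappa x}},\qquad G_0(y,y')=\frac{e^{-\kappa|y-y'|}(1-e^{-2\kappa y_<})(1-e^{-2\kappa(x-y_>)})}{2\kappa(1-e^{-2\kappa x})},$$

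where $y_<=\min(y,y')$ and $y_>=\max(y,y')$. The resolvent identity gives, for $n\ge1$,

$$m_D=M_0+M_1+\dots+M_n+R_n. \tag{2.2}$$

Here $M_0=-\kappa\coth(\kappa x)$ and

$$M_j=(-1)^j\int_{(0,x)^j}\psi_0(y_1)q(y_1)G_0(y_1,y_2)q(y_2)\cdots q(y_j)\psi_0(y_j)\,dy.$$

The remainder $R_n$ is obtained from $M_{n+1}$ by replacing the first $G_0$ by $G$. We have

$$|\psi_0|\le3,\quad|\kappa G_0|\le3\qquad\text{if }\operatorname{Re}\kappa\ge0\text{ and }|1-e^{-2\kappa x}|\ge\tfrac23, \tag{2.3}$$

and in particular if $\operatorname{Re}\kappa\ge1/x$. Expanding the denominators in geometric series shows that, for $j\ge1$,

$$M_j=\kappa^{1-j}\hat\nu_j,\qquad\int e^{-2\alpha/x}\,d|\nu_j|(\alpha)\le3^{j+1}Q^j, \tag{2.4}$$

for certain measures $\nu_j$ on $[0,\infty)$. On $[0,x)$ we have $d\nu_1=-q\,d\alpha$, and the inverse transform of $M_0+\kappa$ vanishes there. By Lemma 2.1,

$$A-q=-\check M_2-\dots-\check M_n-\check R_n\quad\text{on }(-\infty,x). \tag{2.5}$$

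For $\Lambda\ge1$, let $S=S_\Lambda$ be convolution on $(0,\infty)$ with the probability density $h(\alpha)=4\Lambda^2\alpha e^{-2\Lambda\alpha}$. Then

$$\hat h=\frac{\Lambda^2}{(\kappa+\Lambda)^2},\qquad 1-\hat h=\frac{\kappa}{\kappa+\Lambda}\Big(1+\frac{\Lambda}{\kappa+\Lambda}\Big).$$

Since $1-(1-S)^n=\sum_{j<n}(1-S)^jS$, every $g$ satisfies

$$\|g\|_x\le\|(1-S)^ng\|_x+2^n\|Sg\|_x. \tag{2.6}$$

PROPOSITION 2.2. *Let $b=\infty$, $\kappa_*<\infty$, $0<\varepsilon<1$ and $\theta>0$. There are $n$ and $C$ such that, whenever $x\ge1$, $P\ge\max\{Q(x),e^{\theta x}\}$ and $\Lambda=P^{1+\varepsilon}$,*

$$\|(1-S_\Lambda)^n(A-q)\|_x\le CP^{1-\varepsilon}.$$

*Proof.* Since $\|(1-\hat h)/\kappa\|_x\le2/\Lambda$, (2.4) gives

$$\|(1-\hat h)^nM_j\|_x\le C_nQ^j\Lambda^{1-j}\le C_nP^{1-\varepsilon},\qquad2\le j\le n.$$

For $u\in H^1_0((0,x))$ we have $\|u\|_\infty^2\le\|u\|_2\|u'\|_2$. Consequently

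$$H_D\ge-Q^2/4,\qquad\|u\|_\infty^2\le\langle u,(H_D+Q^2+1)u\rangle. \tag{2.7}$$

The second inequality says that $G(y,y)\le1$ at $z=-Q^2-1$.

Let $\operatorname{Re}\kappa\ge\sigma=\kappa_*+1$. The eigenvalues of $H_D$ satisfy $\lambda\ge-\kappa_*^2$, so $|\lambda+\kappa^2|\ge1$. The eigenfunction expansion of $G$ and the Schwarz inequality give

$$|G(y,y')|\le\sup_\lambda\frac{\lambda+Q^2+1}{|\lambda+\kappa^2|}\le2+Q^2+|\kappa|^2.$$

Together with (2.3), this yields $|(1-\hat h)^nR_n|\le C_nQ^{n+1}(\Lambda+|\kappa|)^{3-n}$. For $n\ge4$, (2.1) now gives

$$\|(1-\hat h)^nR_n\|_x\le C_n\sqrt x\,e^{2\sigma x}\Lambda^5P^{-\varepsilon(n+1)}.$$

Because $P\ge e^{\theta x}$, this is bounded if $n$ is large enough. Now use (2.5). □

## 3. Pointwise bounds on $A$

In this section $C$ and the implied constants are universal. We keep the notation of Section 2.

PROPOSITION 3.1. *Suppose $xQ>1$, and choose $K\in[6Q,10Q]$ with $Kx\in\pi(\mathbb Z+\frac12)$. Then*

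$$(A-q)(x)=-2\int_{|\lambda|<K^2}\frac{\sin(2x\sqrt\lambda)}{\sqrt\lambda}\,d\rho_D(\lambda)+O(Q^2). \tag{3.1}$$

*Proof.* Let $\Sigma$ be the semicircle $|\kappa|=K$, $\operatorname{Re}\kappa\ge0$. Let $\Gamma$ be the boundary of the region $\operatorname{Re}\kappa>1/x$, $|\kappa|>K$. Orient both upward.

On the two short arcs $\Sigma\setminus\Gamma$, the number $x|\operatorname{Im}\kappa|$ is within $\frac16$ of $Kx$, so $\operatorname{Re}e^{-2\kappa x}\le0$. Thus (2.3) holds on $\Sigma$ and on and to the right of $\Gamma$. The Born series converges geometrically there, and

$$|R_2|\le CQ^3|\kappa|^{-2},\qquad|m_D|\le C|\kappa|. \tag{3.2}$$

Let $0<\beta<x$. Laplace inversion gives $\check R_2(\beta)=\frac1{\pi i}\int_\Gamma R_2e^{2\kappa\beta}d\kappa$, and the same integral with $e^{-2\kappa\beta}$ vanishes. By (3.2), the vertical rays and the short arcs contribute $O(Q^2)$. Therefore

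$$\check R_2(\beta)=\frac2{\pi i}\int_\Sigma(m_D-M_0-M_1-M_2)\sinh(2\kappa\beta)\,d\kappa+O(Q^2).$$

The function $m_D\sinh(2\kappa\beta)$ is odd in $\kappa$, so its integral over $\Sigma$ is half of that over the full circle. By the residue theorem, it contributes $2\int_{|\lambda|<K^2}\lambda^{-1/2}\sin(2\beta\sqrt\lambda)\,d\rho_D$.

For $M_0$, $M_1$ and $M_2$, replace $\Sigma\cap\Gamma$ by its chord, which lies on $\operatorname{Re}\kappa=1/x$. On the new path $|\sinh(2\kappa\beta)|\le e^2$ and $|M_0|+|M_1|\le CK$, so $M_0$ and $M_1$ contribute $O(Q^2)$. So does $M_2$ on the short arcs. On the chord we use (2.4) and the Dirichlet integral bound

$$\Big|\int_{1/x-iT}^{1/x+iT}e^{2\kappa t}\,\frac{d\kappa}\kappa\Big|\le Ce^{2t/x},\qquad t\in\mathbb R,\ T>0,$$

which again give $O(Q^2)$.

Finally, $\check M_2(\beta)=2\nu_2([0,\beta])=O(Q^2)$. Apply (2.5) with $n=2$ and let $\beta\uparrow x$, using the continuity of $A-q$. □

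*Proof of Theorem* 1.4. Put $x=\alpha$. If $xQ\le1$, all three bounds follow from (1.4), so assume $xQ>1$.

Let $0<\ell<x$ and $s_0=8(\ell^{-1}+Q(\ell))$. The estimates of [5, Propositions 3.1 and 3.2], applied on $(0,\ell)$, give $|m_D|\le Cs$ at $z=is^2$ for $s\ge s_0$. Taking imaginary parts in (1.2), we get

$$\rho_D([-s^2,s^2])\le Cs^3,\qquad s\ge s_0.$$

Let $s_1=\max\{s_0,\sqrt E\}$. On $[-E,s_1^2]$, the modulus of the integrand in (3.1) is at most $\sinh(2x\sqrt E)/\sqrt E$. On $(s_1^2,K^2)$ it is at most $\lambda^{-1/2}$, and a dyadic decomposition bounds that part of the integral by $CK^2$. Hence

$$|(A-q)(x)|\le CQ^2+C\big(\ell^{-1}+Q(\ell)+\sqrt E\big)^3\,\frac{\sinh(2x\sqrt E)}{\sqrt E}.$$

Taking $\ell=x/2$ and using (2.7) gives (1.7). Taking $\ell=\frac12$ and using $E\le\kappa_*^2$ gives (1.9).

If $q\ge0$, then $H_D>0$, and $m_D\le0$ at $z=0$. By (1.2) and (3.2),

$$\int_{\lambda<K^2}\frac{d\rho_D}{\sqrt\lambda}\le2K\int\frac{K^2\,d\rho_D}{\lambda(\lambda+K^2)}=2K\big[m_D|_{z=0}-m_D|_{z=-K^2}\big]\le CK^2.$$

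This proves (1.8). □

## 4. The abscissa of convergence, I: The upper bound

From now on $b=\infty$.

PROPOSITION 4.1. $\sigma_A\le\max\{\kappa_*,\frac32\sigma_q\}$.

*Proof.* We may assume that the right side is finite. Fix $\tau>\sigma_q$ and $0<\varepsilon<1$. Choose $C_0\ge1$ so that $P=C_0e^{2\tau x}\ge Q(x)$ for all $x$, and put $\Lambda=P^{1+\varepsilon}$. By Proposition 2.2 and (2.6),

$$\|A\|_x\le C(P+\|SA\|_x),\qquad x\ge1. \tag{4.1}$$

Write $m=m_-+m_+$, where $m_-=\int_{\lambda<0}(\lambda+\kappa^2)^{-1}d\rho$. Then

$$\check m_-(\alpha)=2\int_{\lambda<0}\frac{\sinh(2\alpha\sqrt{-\lambda})}{\sqrt{-\lambda}}\,d\rho,$$

so $\|m_-\|_x\le Cx^2e^{2\kappa_*x}$. The function $m_+$ is analytic and polynomially bounded for $\operatorname{Re}\kappa\ge\varepsilon$.

Let $u_1,u_2$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $0$. For $\kappa=\varepsilon+ik$ with $|k|$ large, their norms in $L^2((0,1))$ satisfy $\|u_1\|\le C$ and $\|u_2\|\ge c/|k|$. Weyl's inequality $\|u_1+mu_2\|^2\le\operatorname{Im}m/\operatorname{Im}z$ then gives $|m|\le C|k|$. Thus $|\kappa+m_+|\le C|\kappa|$ on the whole line $\operatorname{Re}\kappa=\varepsilon$, and (2.1) yields

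$$\|\hat h\,(\kappa+m_+)\|_x\le C\sqrt x\,e^{2\varepsilon x}\Lambda^{3/2}.$$

By Lemma 2.1 and (4.1), $\sigma_A\le\max\{\kappa_*,\varepsilon+\frac32(1+\varepsilon)\tau\}$. Let $\varepsilon\downarrow0$ and $\tau\downarrow\sigma_q$. □

## 5. The abscissa of convergence, II: The lower bound

Assume $\sigma_A<\infty$ and fix $\sigma>\sigma_A$. Constants may now depend on $q$ and $\sigma$, but not on $x$ or $\Lambda$.

LEMMA 5.1. *We have $\kappa_*\le\sigma_A$, and (1.5) holds for $\operatorname{Re}\kappa>\sigma_A$.*

*Proof.* By [5, Theorem 7.1], every $f\in C_0^\infty((0,\infty))$ satisfies

$$\int Af\,d\alpha=-2\int\Big[\int f(\alpha)\frac{\sin(2\alpha\sqrt\lambda)}{\sqrt\lambda}\,d\alpha\Big]d\rho(\lambda).$$

Take $f=f_0(\cdot-t)$, where $f_0\in C_0^\infty((0,1))$ is nonnegative with integral $1$. For $\lambda\ge0$ the inner integral is $O((1+t)(1+\lambda)^{-2})$. Hence

$$\int_{\lambda<0}\frac{\sinh(2t\sqrt{-\lambda})}{\sqrt{-\lambda}}\,d\rho\le Ce^{2\sigma t},\qquad t>0.$$

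This forces $\rho((-\infty,-\sigma^2))=0$. Since $\sigma>\sigma_A$ was arbitrary, $\kappa_*\le\sigma_A$. Lemma 2.1 and analytic continuation give (1.5). □

In particular, $m+\kappa$ is bounded for $\operatorname{Re}\kappa\ge\sigma$. This has the following consequence for $q$.

PROPOSITION 5.2. *There is a constant $C$ with the following property. For $x\ge1$ and $\Lambda\ge Cx^3e^{4\sigma x}$, there is a real absolutely continuous function $r$ on $[0,x]$ with*

$$q=r'+2\Lambda r+r^2-\sigma^2,\qquad|r(0)|\le C,\qquad\int_0^xr^2\,dy\le Cx^3e^{2\sigma x}\Lambda^{-1/2}.$$

We first show that this proposition finishes the argument.

*Proof of Theorem* 1.1. By Proposition 4.1 and Lemma 5.1, it remains to prove $\sigma_q\le2\sigma$. Suppose this fails. Then there are $\delta\in(0,\frac12)$ and arbitrarily large $x$ for which $Q=Q(x)$ satisfies $e^{2\sigma x}\le Q^{1/2-\delta}$. For these $x$, put $\varepsilon=\delta/4$ and $\Lambda=Q^{1+\varepsilon}$.

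Proposition 5.2 gives $\int_0^xr^2\le Cx^3Q^{-\delta}$. Since $Sr'=h'*r-r(0)h$ and $\int|h'|\le C\Lambda$,

$$\|Sq\|_x\le C\big(\Lambda\|r\|_x+\|r^2\|_x+x\big)\le Cx^3Q^{1-\delta/4}=o(Q).$$

Proposition 2.2, with $P=Q$ and $\theta=4\sigma$, gives

$$\|(1-S)^nq\|_x\le2^n\|A\|_x+CQ^{1-\varepsilon}=o(Q),$$

because $\|A\|_x\le Ce^{2\sigma x}$. Now (2.6) says that $Q=o(Q)$, a contradiction. □

To prove Proposition 5.2, we pass to a Dirac system. Since $H$ is bounded below, it is limit point at infinity, and the Dirichlet operators on $(y,\infty)$ are also at least $-\kappa_*^2$. So $w(y)=m(-\sigma^2,y)$ is real and locally absolutely continuous on $[0,\infty)$, and

$$w'+w^2=q+\sigma^2.$$

Let $z=-\sigma^2-\mu^2$ and $\tau=\operatorname{Re}\mu$. If $-\psi''+q\psi=z\psi$, then

$$p=\psi-\frac{\psi'-w\psi}{\mu},\qquad s=\psi+\frac{\psi'-w\psi}{\mu}$$

satisfy

$$p'=-\mu p+ws,\qquad s'=wp+\mu s. \tag{5.1}$$

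For $\tau>0$, let $\psi$ be the Weyl solution, and let $\rho_y$ be the spectral measure on $(y,\infty)$. Then

$$f(\mu,y):=\frac sp=\frac{1-Z}{1+Z},\qquad Z=\frac{w(y)-m(z,y)}\mu=\int\frac{\mu\,d\rho_y(\lambda)}{(\lambda+\sigma^2)(\lambda+\sigma^2+\mu^2)}.$$

Since $\operatorname{Re}Z>0$, we have $|f|<1$. For $\tau\ge\sigma$, the number $\kappa=\sqrt{\mu^2+\sigma^2}$ satisfies $\operatorname{Re}\kappa\ge\sigma$ and $|\kappa-\mu|\le\sigma$. The boundedness of $m+\kappa$ therefore gives a constant $N\ge\max\{1,\sigma\}$ with

$$|f(\mu,0)|\le N/|\mu|,\qquad\tau\ge\sigma. \tag{5.2}$$

Normalize the Weyl solution by $p(0)=1$, and put $\eta(\mu,y)=e^{\mu y}s(y)$. By (5.1), the positive function $e^{2\tau y}(|p|^2-|s|^2)$ has derivative $-4\tau|\eta|^2$. Hence

$$\int_0^\infty|\eta(\mu,y)|^2\,dy\le\frac1{4\tau}. \tag{5.3}$$

Next, write the solution of (5.1) with initial value $(0,1)$ as $e^{\mu y}(V,U)$, so that

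$$U'=wV,\qquad V'=-2\mu V+wU,\qquad U(\mu,0)=1,\quad V(\mu,0)=0.$$

The functions $U$ and $V$ are entire in $\mu$ and real for real $\mu$. They satisfy

$$|U|^2=1+|V|^2+4\tau\int_0^y|V|^2. \tag{5.4}$$

For bounded $y$ and $\tau\ge-\sigma$, Gronwall's inequality and an integration by parts show that $U-1$ and $V$ are $O((1+|\mu|)^{-1})$. They also show that $2\mu(U-1)\to\int_0^yw^2$ as $\mu\to+\infty$.

The system (5.1) is invariant under $(p,s,\mu)\mapsto(s,p,-\mu)$. Expanding the Weyl solution in the resulting fundamental system gives

$$\eta(\mu,y)=V(-\mu,y)+f(\mu,0)e^{2\mu y}U(\mu,y). \tag{5.5}$$

The Wronskian identity $e^{\mu y}(pU-sV)=1$ gives

$$\operatorname{Re}(\eta V)=\operatorname{Re}\frac{fV/U}{1-fV/U}\ge-\frac12,\qquad\tau>0. \tag{5.6}$$

By (5.4), $U$ has no zeros for $\tau\ge0$. Apply Poisson's formula to $\log|U|$ at $\mu=\Lambda>0$, and also let $\Lambda\to\infty$. With $\omega(k)=k^2/(k^2+\Lambda^2)$, we obtain

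$$\int_0^yw^2=\frac1\pi\int\log(1+|V(ik,y)|^2)\,dk, \tag{5.7}$$

$$\int_0^yw^2-2\Lambda\log U(\Lambda,y)=\frac1\pi\int\omega(k)\log(1+|V(ik,y)|^2)\,dk. \tag{5.8}$$

Fix $x\ge1$. In the rest of this section, $\|\cdot\|$ is the norm of $L^2((0,x))$ in the variable $y$, and $\mathcal P_t$ is convolution with the Poisson kernel $t/\pi(t^2+k^2)$. Put

$$K=Ne^{2\sigma x},\qquad B=2\sqrt x+\sigma^{-1/2},\qquad g_0(k)=\log_+\big(\|U(ik)\|/B\big).$$

LEMMA 5.3. *There is a number $R$ with $24K\le R\le CxK$ such that $\int g_0\,dk\le CR^2$ and, for $\mu=\tau+ik$ with $0\le\tau\le\sigma$ and $|k|\ge R$,*

$$\mathcal P_\tau g_0(k)\le C,\qquad\|U(\mu)\|+\|V(\mu)\|+\|V(-\mu)\|\le C\sqrt x.$$

*Proof.* Let $\Phi(\mu)=(x+\|V(\mu)\|^2)^{1/2}$. Then $\log\Phi$ and $\log\|U\|$ are subharmonic and bounded above for $\tau\ge-\sigma$, and $\Phi(ik)=\|U(ik)\|$. The function

$$g(k)=\log_+\big(\Phi(-\sigma+ik)/B\big)$$

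is even, continuous and compactly supported. Poisson majorization gives

$$\log\frac{\Phi(\tau+ik)}B\le\mathcal P_{\tau+\sigma}g(k)\quad(\tau\ge-\sigma),\qquad\log\frac{\|U(\tau+ik)\|}B\le\mathcal P_{\tau+\sigma}g(k)\quad(\tau\ge0). \tag{5.9}$$

On the line $\tau=\sigma$, (5.2), (5.3) and (5.5) imply

$$\Phi(-\mu)\le\max\{B,\ 2K\|U(\mu)\|/|\mu|\}.$$

So on the set $\Theta=\{g>0\}$ we have

$$g(k)\le\mathcal P_{2\sigma}g(k)+\log\frac{2K}{|\sigma+ik|}. \tag{5.10}$$

Suppose $\Theta$ is nonempty. Integrating (5.10) over $\Theta$ gives

$$0\le\int_\Theta\log\frac{2K}{|k|}\,dk\le|\Theta|\log\frac{4eK}{|\Theta|},$$

so $|\Theta|\le4eK$. Every translate of $\Theta$ therefore has Poisson measure at most $1-c/K$. At a point where $g$ attains its maximum $M$, (5.10) gives $M\le(1-c/K)M+\log(2K/\sigma)$. Thus $M\le CxK$, which is also true if $\Theta$ is empty.

Choose $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\bar g(k)=M\chi(k/R_0)$. Estimating second differences gives $|\mathcal P_{2\sigma}\bar g-\bar g|\le C_0M/R_0$. Take $R_0=6K+2C_0M$.

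If $g-\bar g$ had a positive maximum at $k$, then $k\in\Theta$ and $|k|>R_0$. By (5.10), we would have

$$(g-\bar g)(k)\le\mathcal P_{2\sigma}(g-\bar g)(k)+\tfrac12-\log3,$$

which is impossible. Hence $g\le\bar g$.

Put $R=4R_0$. Then $g$ is supported in $[-R/2,R/2]$ and $\int g\le CR^2$. It follows that $\mathcal P_tg(k)\le C$ for $|k|\ge R$ and $0\le t\le2\sigma$. The lemma now follows from (5.9), which includes $g_0\le\mathcal P_\sigma g$. □

Let $v(k)=\min\{\|V(ik)\|,B\}$, so that $\|V(ik)\|\le v(k)e^{g_0(k)}$. Define the finite quantity

$$I(\Lambda)=\int\omega(k)v(k)^2\,dk.$$

LEMMA 5.4. *For $\Lambda\ge R^2$,*

$$\Lambda\|V(\Lambda)\|^2\le CI(\Lambda),\qquad I(\Lambda)\le CxR^2\Lambda^{-1}+C\sqrt\Lambda\,\|V(\Lambda)\|. \tag{5.11}$$

*Proof.* The function $\Psi(\mu)=\|V(\mu)\|\,|\mu|/|\mu+\Lambda|$ is bounded and log-subharmonic for $\tau\ge0$. Poisson majorization and Jensen's inequality give

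$$\Psi(\tau+ik)^2\le e^{2\mathcal P_\tau g_0(k)}\,\mathcal P_\tau[\omega v^2](k).$$

At $\mu=\Lambda$ this is the first inequality in (5.11), since $\mathcal P_\Lambda g_0\le CR^2/\Lambda$. If $\Gamma$ denotes the two rays $\mu=\sigma+ik$, $|k|\ge R$, it also gives

$$\int_\Gamma\Psi^2\,dk\le CI. \tag{5.12}$$

Put $\Omega(\mu)=\mu^2/(\mu^2-\Lambda^2)$. Then $\Omega(ik)=\omega(k)$, and $|\Omega|\le C|\mu|^2/|\mu+\Lambda|^2$ for $0\le\tau\le\sigma$. Multiply (5.5) by $V(\mu,y)$ and integrate over $y$. This gives $D=F-T$, where

$$D=\int_0^xV(\mu)V(-\mu)\,dy,\qquad F=\int_0^x\eta V\,dy,\qquad T=f(\mu,0)\int_0^xe^{2\mu y}UV\,dy.$$

We estimate the three terms in turn.

The function $D$ is entire, is $O(|\mu|^{-2})$ in the strip $|\tau|\le\sigma$, and satisfies $D(ik)=\|V(ik)\|^2$. Shift the rays $|k|\ge R$ from the imaginary axis to $\Gamma$, using Lemma 5.3 on the horizontal segments. Since $v\le B$ for $|k|<R$, we obtain

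$$I\le\operatorname{Re}\int_\Gamma\Omega D\,dk+CxR^3\Lambda^{-2}. \tag{5.13}$$

By (5.2), Lemma 5.3 and (5.12),

$$\int_\Gamma|\Omega T|\,dk\le CK\sqrt x\int_\Gamma\frac{\Psi}{|\mu+\Lambda|}\,dk\le CK(xI/\Lambda)^{1/2}. \tag{5.14}$$

By (5.3) and (5.6), $|F|\le\|V(\mu)\|/(2\sqrt\tau)$ and $\operatorname{Re}F\ge-x/2$ for $\tau>0$. Complete $\Gamma$ by the horizontal segments from $\delta\pm iR$ to $\sigma\pm iR$ and the vertical segment from $\delta-iR$ to $\delta+iR$. Closing this contour to the right, we find that $i^{-1}\int\Omega F\,d\mu$, taken upward along it, equals $-\pi\Lambda F(\Lambda)$. The large arcs do not contribute, because $F=O(|\mu|^{-1}\tau^{-1/2})$.

The horizontal segments contribute $O(\sqrt xR^2\Lambda^{-2})$. On the vertical segment, for fixed $x$ and $\Lambda$, we have $\Omega=\omega+O(\delta)$ and $F=O(\delta^{-1/2})$. So $\operatorname{Re}(\Omega F)\ge-x\omega/2-o(1)$ there as $\delta\downarrow0$. It follows that

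$$\operatorname{Re}\int_\Gamma\Omega F\,dk\le\frac\pi2\sqrt\Lambda\,\|V(\Lambda)\|+CxR^3\Lambda^{-2}. \tag{5.15}$$

Combine (5.13)–(5.15), and absorb the factor $\sqrt I$ in (5.14). Since $K\le R\le\Lambda$, this gives the second inequality in (5.11). □

*Proof of Proposition* 5.2. Let $\mathcal L(k)=\int_0^x\log(1+|V(ik,y)|^2)\,dy$. Jensen's inequality and Lemma 5.3 give

$$\int_{|k|<R}\mathcal L\,dk\le Cx\int_{|k|<R}(1+g_0)\,dk\le CxR^2,\qquad\mathcal L(k)\le Cv(k)^2\quad(|k|\ge R). \tag{5.16}$$

The two inequalities (5.11) imply $I(R^2)\le Cx$, so $\int_{|k|\ge R}v^2\,dk\le CxR^2$. Integrating (5.7) over $y\in(0,x)$, we get $\int_0^{x-1}w^2\le CxR^2$. This holds for every $x\ge1$, so we may apply it with $x+1$. Thus, for a suitable $C_1$,

$$Y:=C_1x^3e^{4\sigma x}\ge\max\Big\{R^2,\int_0^xw^2\Big\}.$$

Let $\Lambda\ge Y$. By (5.8), $\log U(\Lambda,x)\le Y/(2\Lambda)$. By (5.4),

$$4\Lambda\|V(\Lambda)\|^2\le U(\Lambda,x)^2-1\le CY/\Lambda.$$

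So (5.11) improves to $I(\Lambda)\le Cx(Y/\Lambda)^{1/2}$. Together with (5.16), this gives

$$\int\omega\mathcal L\,dk\le CxR^4\Lambda^{-2}+CI(\Lambda)\le Cx(Y/\Lambda)^{1/2}. \tag{5.17}$$

Now put $\xi=V(\Lambda,\cdot)/U(\Lambda,\cdot)$. Then $|\xi|<1$, $\xi(0)=0$ and $\xi'=-2\Lambda\xi+w(1-\xi^2)$. Define

$$r=w-\frac{2\Lambda\xi}{1+\xi}.$$

This function does not depend on $x$, and $r(0)=w(0)$. Direct calculation gives

$$r'+2\Lambda r+r^2=q+\sigma^2,\qquad r^2=w^2-2\Lambda(\log U)'-\frac{2\Lambda\xi\xi'}{(1+\xi)^2}.$$

Since $\int_0^\xi t(1+t)^{-2}dt\ge0$ for $\xi>-1$, the integral $\int_0^yr^2$ is at most the left side of (5.8). Integrating over $y\in(0,x)$ and using (5.17), we obtain

$$\int_0^{x-1}r^2\le Cx(Y/\Lambda)^{1/2}.$$

Replacing $x$ by $x+1$ completes the proof. □

## 6. Examples, I: A staircase

Both examples are built by repeatedly changing the potential far to the right. We begin with a formula for one such change.

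Suppose $H_1\ge0$ has potential $q_1$, equal to a constant $c^2$, $c\ge0$, on $[x_1,\infty)$. Let $q_2=q_1$ on $[0,X)$, where $X=x_1+\ell$. Let $\varphi$ solve the equation for $q_1$ with $\varphi(0)=0$ and $\varphi'(0)=1$. Put

$$\mu=\sqrt{\kappa^2+c^2},\qquad d_\pm=e^{-\kappa x_1}(\varphi'\pm\mu\varphi)(x_1),\qquad\zeta=m_2(-\kappa^2,X),\qquad\mathcal R=\frac{\mu+\zeta}{\mu-\zeta}.$$

Constancy of the Wronskian gives $m_2-m_1=(\zeta+\mu)/[(\varphi'-\zeta\varphi)(\varphi'+\mu\varphi)](X)$. Solving the equation on $[x_1,X]$, we find

$$m_2-m_1=\frac{2\mu\mathcal R\,e^{-2\mu\ell}e^{-2\kappa x_1}}{d_+^2+d_+d_-\mathcal R\,e^{-2\mu\ell}}. \tag{6.1}$$

We use two classical Laplace transforms (for the first, see [5, Theorem 10.1]):

$$\mu-\kappa=\int_0^\infty\frac c\alpha J_1(2c\alpha)e^{-2\alpha\kappa}\,d\alpha, \tag{6.2}$$

$$e^{-2\mu\ell}=e^{-2\kappa\ell}-2c\ell\int_\ell^\infty\frac{J_1(2c\sqrt{\alpha^2-\ell^2})}{\sqrt{\alpha^2-\ell^2}}\,e^{-2\alpha\kappa}\,d\alpha. \tag{6.3}$$

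The density in (6.2) has $L^1$ norm at most $Cc$. By this and the transformation operator representation of $\varphi$ [8, Ch. 1], the functions $d_+-1$ and $d_--e^{-2\kappa x_1}$ are transforms of $L^1$ functions. Also, $d_+\ne0$ for $\operatorname{Re}\kappa>0$, since a zero would produce an eigenvalue of $H_1$ outside $[0,\infty)$.

Let $\mathcal W$ be the Banach algebra of transforms of measures, with norm $\|\hat\nu\|_{\mathcal W}=\int e^{-2\alpha}d|\nu|$. The Paley–Wiener inversion theorem [10] shows that $1/d_+\in\mathcal W$.

*Proof of the first half of Theorem* 1.3. Start with $q_0=0$ and $x_0=c_0=0$. Given $q_j\ge0$, equal to $c_j^2$ on $[x_j,\infty)$, choose a large $X=x_{j+1}\ge x_j+1$. Define $q_{j+1}$ to be $q_j$ on $[0,X)$ and $c_{j+1}^2$ on $[X,\infty)$, where

$$c_{j+1}=X^{-2}e^{2X}\ge2c_j.$$

In (6.1) we now have $\zeta=-\mu_1$, where $\mu_1=\sqrt{\kappa^2+c_{j+1}^2}$. Thus

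$$\mathcal R=-\frac{(\mu_1-\mu)^2}{c_{j+1}^2-c_j^2},\qquad2\mu\mathcal R=(\mu-\mu_1)(1+\mathcal R).$$

By (6.2), $\|\mathcal R\|_{\mathcal W}\le C$ and $\|\mu\mathcal R\|_{\mathcal W}\le Cc_{j+1}$. By (6.3) and $|J_1(t)|\le t/2$, we have $\|e^{-2\mu\ell}\|_{\mathcal W}\le C_j\ell e^{-2\ell}$. For large $X$ the denominator in (6.1) can therefore be inverted by a Neumann series, and

$$\|m_{j+1}-m_j\|_{\mathcal W}\le C_jc_{j+1}Xe^{-2X}=C_j/X\le2^{-j}.$$

Let $q=\lim q_j\ge0$. Its amplitude agrees with that of $q_j$ on $(0,x_{j+1})$, so $\int|A|e^{-2\alpha}d\alpha\le2$ and $\sigma_A\le1$. Since $Q(x)\le xe^{4x}$ and $Q(x_j+1)\ge c_j^2$, we have $\sigma_q=2$. Theorem 1.1 then gives $\sigma_A=1$. □

## 7. Examples, II: Rudin–Shapiro potentials

For real $w\in C_0^\infty((0,\infty))$, let $m$ be the $m$-function of the potential $w'+w^2$, and put $\mathcal R_w=(\kappa+m)/(\kappa-m)$. The calculation leading to (5.1), with $\sigma=0$ and $\mu=\kappa$, shows that $\mathcal R_w=f(0)$, where

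$$f'=2\kappa f+w(1-f^2),\qquad f=0\ \text{to the right of }\operatorname{supp}w. \tag{7.1}$$

The function $\mathcal R_w$ is analytic and bounded by $1$ for $\operatorname{Re}\kappa>0$, and it is continuous up to the imaginary axis.

LEMMA 7.1. *For each $\varepsilon>0$ there is an $L$ with the following property. For arbitrarily large $P$, some real $w\in C_0^\infty((0,L))$ satisfies*

$$\int|w'+w^2|\le P,\qquad\|\kappa\mathcal R_w\|_L\ge P^{3/2-\varepsilon}.$$

*Proof.* Fix an odd $n\ge3$ with $3/(4n)<\varepsilon$, and put $L=2n^3$. Constants in this proof depend on $n$. Let $J$ be a large integer, $N=2^J$ and $\Lambda=N^n$.

Choose $\chi\ge0$ in $C_0^\infty((0,\frac1{n+1}))$ with integral $1$, and put $\chi_\Lambda(y)=\Lambda\chi(\Lambda y)$. Let $\epsilon_l=\pm1$ be the Rudin–Shapiro signs [13]. On every dyadic block of $2^j$ indices, they satisfy $|\sum\epsilon_le^{il\vartheta}|\le2^{(j+1)/2}$ for all real $\vartheta$. For $i=1,\dots,n$, define

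$$w_i(y)=\frac1{J\sqrt N}\sum_{l=0}^{N-1}\epsilon_l\,\chi_\Lambda\big(y-ni-lN^{i-1}/\Lambda\big).$$

This function is supported in $(ni,ni+1)$. For $t\in\mathbb C^n$, put $w_t=\sum t_iw_i$, and let $\mathcal R(t)$ be the corresponding value $f(0)$ in (7.1).

We first bound $\mathcal R(t)$ for $\kappa=ik$ and $|t_i|\le\frac15$. In the variables $(e^{\kappa y}p,e^{-\kappa y}s)$, the coefficient matrix of (5.1) is off-diagonal, with entries $w_te^{\pm2iky}$. Consider the transfer matrix across a dyadic block of $2^j$ bumps of one $w_i$. It is the sum of the identity, a term linear in $w_t$, and a remainder. The linear term has norm at most

$$\delta_j=\frac{2^{(j+1)/2}}{5J\sqrt N}.$$

Let $e_j$ be the largest norm of such a remainder. Then $e_0\le\delta_0^2$, and multiplying the matrices of adjacent blocks gives

$$e_{j+1}\le2e_j+(\delta_j+e_j)^2.$$

By induction, $e_j\le(2j+1)\delta_j^2\le\delta_j$ for $j\le J$. So the full transfer matrix $T$ differs from the identity by $O(1/J)$. For large $J$, the function $\mathcal R(t)=-T_{21}/T_{22}$ is therefore analytic in the polydisc and bounded by $1$, uniformly in $k$.

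Let $\mathcal R_1=\partial_{t_1}\cdots\partial_{t_n}\mathcal R(0)$. For $0<\tau\le\frac1{10}$, Cauchy's estimates show that the mixed difference satisfies

$$\sum_{t\in\{0,\tau\}^n}\pm\,\mathcal R(t)=\tau^n\mathcal R_1+O(\tau^{n+1}), \tag{7.2}$$

uniformly on the imaginary axis.

Next we compute $\mathcal R_1$. Iterating the integral form of (7.1) shows that the term of degree $n$ in $\mathcal R_w$ is

$$(-1)^{(n+1)/2}\int_{y_1>y_2<y_3>\cdots<y_n}w(y_1)\cdots w(y_n)\,e^{-2\kappa(y_1-y_2+y_3-\cdots+y_n)}\,dy.$$

In $\mathcal R_1$, each $w_i$ occurs exactly once. Consider the terms in which the $(n+1)/2$ rightmost $w_i$ occupy the odd positions. For them the order constraints hold automatically. Their inverse transforms are all equal and are supported in an interval of length $n$ inside $(0,L-1)$. Every other term is supported at distance at least $n$ to the left of that interval.

On that interval, $\check{\mathcal R}_1$ is a nonzero integer multiple of the convolution of the $w_i$, with those in even positions reflected. The $N^n$ numbers $\sum_i\pm l_iN^{i-1}$, with fixed signs and $0\le l_i<N$, are distinct. So even after a further convolution with $\chi_\Lambda$, this part consists of $N^n$ disjoint signed translates of one bump of width at most $1/\Lambda$. Differentiating, we obtain

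$$\|\kappa\hat\chi_\Lambda\mathcal R_1\|_L\ge c\Lambda N^n(J\sqrt N)^{-n}=c\Lambda^{3/2}J^{-n}.$$

By (2.1) with $\sigma=0$, the error in (7.2), multiplied by $\kappa\hat\chi_\Lambda$, has $\|\cdot\|_L$ norm at most $C\tau^{n+1}\Lambda^{3/2}$. Take $\tau=c'J^{-n}$ with $c'$ small. Since $\|\hat\chi_\Lambda\|_L\le1$, some $t\in\{0,\tau\}^n$ satisfies

$$\|\kappa\mathcal R(t)\|_L\ge c\Lambda^{3/2}J^{-n(n+1)}.$$

On the other hand, $\int|w_t'+w_t^2|\le C\Lambda\sqrt N=C\Lambda^{1+1/(2n)}$. Take $P$ to be this last quantity and let $J\to\infty$. □

*Proof of the second half of Theorem* 1.3. We construct potentials $q_j=W_j'+W_j^2$ with $W_j\in C_0^\infty((0,x_j))$, starting from $W_0=0$ and $x_0=1$. Each $q_j$ defines a nonnegative operator, since its quadratic form is $\int|u'-W_ju|^2$. By Theorem 1.1, its amplitude $A_j$ has $\sigma_{A_j}=0$.

Given $W_j$, apply Lemma 7.1 with $\varepsilon=1/(j+3)$ and $P$ large. Put

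$$X=\tfrac12\log P,\qquad W_{j+1}=W_j+w(\cdot-X),\qquad x_{j+1}=X+L.$$

We may assume that $\ell=X-x_j>L$. In (6.1) we have $\mu=\kappa$ and $\mathcal R=\mathcal R_w$. So the inverse transforms of

$$d_+^2(m_{j+1}-m_j)\qquad\text{and}\qquad2\kappa\mathcal R_we^{-2\kappa X}$$

agree on $[0,X+\ell)$. The function $d_+$ is the transform of a finite measure that does not depend on $P$. Hence

$$\|A_{j+1}-A_j\|_{x_{j+1}}\ge c_jP^{3/2-\varepsilon}=c_je^{(3-2\varepsilon)X}$$

for some $c_j>0$. Since $\sigma_{A_j}=0$, taking $P$ large enough gives $\|A_{j+1}\|_{x_{j+1}}\ge e^{(3-3\varepsilon)x_{j+1}}$.

Let $q=\lim q_j$. Its quadratic form is nonnegative on compactly supported functions, so it is limit point and $H\ge0$. The block that begins at $X$ has $L^1$ norm at most $e^{2X}$. Therefore $Q(x)\le Ce^{2x}$ and $\sigma_q\le1$. Since $A=A_j$ on $(0,x_j)$, we have $\sigma_A\ge\frac32$. Theorem 1.1 forces $\sigma_q=1$ and $\sigma_A=\frac32$. □
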